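# A short proof of the Lieb–Robinson bound for the lattice φ⁴ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lemm and Siebert proved that time-evolved local observables in the lattice φ⁴ model can be approximated by strictly local ones, uniformly over states with bounded on-site energy moments. We give a short, self-contained proof of a slightly stronger statement. A positive phase-space measure reduces the required operator inequalities to pointwise inequalities between polynomials. A single energy cutoff, growing with the distance from the observable, makes every bond bounded. No moment bound for the true dynamics is needed.

## 1. The theorem

Let $\Lambda\subset\mathbb Z^d$ be finite, with set of nearest-neighbour bonds $E_\Lambda$. On $\mathcal H_\Lambda=L^2(\mathbb R^\Lambda)$ let $\phi_x,\pi_x$ be the position and momentum operators at $x$. For $m_0\ge0$ and $\lambda_0>0$ put

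$$
h_x=1+\frac{\pi_x^2}{2}+\frac{m_0^2+\deg_\Lambda(x)}{2}\phi_x^2+\frac{\lambda_0}{24}\phi_x^4,\qquad
H_0=\sum_{x\in\Lambda}h_x,\qquad
H=H_0-\sum_{\{x,y\}\in E_\Lambda}\phi_x\phi_y .
$$

Up to an additive constant, $H$ is the lattice φ⁴ Hamiltonian. Write $U_t=e^{-itH}$ and $\tau_t(A)=U_{-t}AU_t$.

Let $\mathcal A_X$ be the algebra of bounded operators acting only on the sites of $X$. Let $X[R]$ be the set of points of $\mathbb Z^d$ at $\ell^1$-distance at most $R$ from $X$. For a trace-class operator $\sigma\ge0$ put $M_p(\sigma)=\max_x\operatorname{Tr}(\sigma h_x^p)$.

Throughout, $p>d+1$ is an integer, and $C$ denotes constants depending only on $d,m_0,\lambda_0,p$.

**Theorem.** *Let $\emptyset\ne X\subset\Lambda$, let $A\in\mathcal A_X$ with $\|A\|\le1$, let $t\in\mathbb R$, and let $R\ge1$ be an integer. Put $T=1+|t|$. There is $A_R(t)\in\mathcal A_{X[R]\cap\Lambda}$ with $\|A_R(t)\|\le1$ such that the following holds. For $\sigma\ge0$ with $\operatorname{Tr}\sigma\le1$ and $M_p(\sigma)<\infty$, set*

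$$
\Delta=|X|\,\frac{|t|\,T^{p-1}}{R^{p-d-1}}\,\bigl(M_p(\sigma)+T^{4p}\operatorname{Tr}\sigma\bigr)^{1/2}.
$$

**(a)** *We have $\bigl|\operatorname{Tr}\bigl(\sigma(\tau_t(A)-A_R(t))\bigr)\bigr|\le C\Delta$.*

**(b)** *Suppose that for some $\kappa\ge1$ and every $x\in\Lambda$, the operator $A$ preserves $\mathcal D(h_x^{p/2})$ and $\|h_x^{p/2}Au\|\le\kappa\|h_x^{p/2}u\|$ on this domain. Then, in Hilbert–Schmidt norm,*

$$\|(\tau_t(A)-A_R(t))\sigma^{1/2}\|_2\le C\kappa\Delta .$$

*Moreover, $A_R(t)$ is the same for all $\Lambda\supseteq X[R+1]$.*

Since $h_x\ge1$, we have $\operatorname{Tr}\sigma\le M_p(\sigma)$, and therefore

$$
\Delta\le\sqrt2\,|X|\sqrt{M_p(\sigma)}\;\frac{|t|(1+|t|)^{3p-1}}{R^{p-d-1}} .
$$

So the theorem contains the main theorem of Lemm and Siebert [LS, Theorem 1.1] in full. It also allows odd $p$, drops their condition $R\ge C_0(1+|t|)$, and separates $M_p(\sigma)$ from the factor $T^{4p}$.

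### Previous work

The bound of Lieb and Robinson [LR] concerns bounded interactions. Nachtergaele, Raz, Schlein and Sims [NRSS] allowed unbounded on-site terms. They also treated harmonic lattices with a class of anharmonic perturbations that excludes φ⁴.

The φ⁴ case was settled in [LS]. Shang, Kim and Kuwahara [SKK] also obtain a light cone $R\sim t^3$, for Weyl operators and under a growth condition on all moments. For stationary states they obtain an almost linear cone.

These are the two proofs we know of. Both adapt the truncation strategy for Bose–Hubbard models [KS, KVS], in four steps:

1. Prove weighted operator bounds by commuting $\phi$ and $\pi$ inductively through powers of $h_x$ ([LS, Lemma 2.2], [SKK, Lemma 1]).
2. Bound the moments along a regularized dynamics, then remove the regularization to obtain moment bounds for the true dynamics ([LS, Proposition 2.1 and Lemma 2.3]).
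3. Introduce a second cutoff, on the field amplitudes, and control its error by converting energy moments into field moments ([LS, Lemma 2.4]).
4. Apply the Lieb–Robinson bound for bounded interactions ([LS, Lemma 2.5]).

### What is new

The contribution is the proof, which simplifies this scheme in two ways.

**The commutator induction is eliminated.** The expectation of a polynomial in $\phi,\pi$ is the integral of an ordinary polynomial, with the same leading part, against a positive measure. Classical power counting is then already a proof (Lemma 1).

**Steps 2 and 3 become one step.** We cut off the energy of every bond, at a level that grows with its distance from $X$. The errors are summable because $p>d+1$. We run Duhamel's formula along the cutoff evolution, which is a bounded perturbation of $H_0$, so only its moments are needed (Lemma 3). The cutoff is never removed. There is no resolvent convergence argument, no field cutoff, and no estimate of high field moments.

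Several ingredients are borrowed. The positive measure and its symbols are classical [Hu, AK, Be]. The power counting and the final splittings for (a) and (b) follow [LS], where a global energy projection serves as the regularization in step 2. For Bose–Hubbard models, bondwise number projections are used in [EL], which notes that they respect the moment bounds. Step 4 is the standard iteration of [LR, NRSS], and we include its proof.

The papers [LS, SKK] also track how the moment bounds depend on $p$, for use in further results such as quantum simulation. The theorem does not require this, and we do not do it.

Besides the spectral theorem and the Kato–Rellich theorem, we use one textbook fact: *$h_x$ has an orthonormal basis of Schwartz eigenfunctions, with eigenvalues tending to infinity.* The appendix recalls why.

## 2. One bond

For a bond $b=\{x,y\}$ put $K_b=h_x+h_y$ and $V_b=\phi_x\phi_y$. In this section we work on $L^2(\mathbb R^2)$, write $\mathcal S=\mathcal S(\mathbb R^2)$, and drop the index $b$. The degrees of $x$ and $y$ take finitely many values, so all constants are uniform in $b$ and $\Lambda$.

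From $2\phi_x^2\phi_y^2\le\phi_x^4+\phi_y^4$ we get

$$
\|Vu\|\le\gamma\|K^{1/2}u\|\quad\text{on }\mathcal D(K^{1/2}),\qquad\gamma=(12/\lambda_0)^{1/2}.\tag{1}
$$

In particular, the interaction is infinitesimally $H_0$-bounded. Hence $H$ is self-adjoint on $\mathcal D(H_0)$ and agrees with the form sum.

Give $\phi_x,\phi_y$ weight 1 and $\pi_x,\pi_y$ weight 2. An operator on $\mathcal S$ has *weight at most $m$* if it is a linear combination of products of these four operators, each product of total weight at most $m$. Thus $h_x$ and $K$ have weight at most 4. By the commutation relations, reordering a product changes it only by terms of lower weight.

**Lemma 1 (power counting).** *Let $u\in\mathcal S$ and $T\ge1$.*

*(i) If $W$ has weight at most $4p$, then $|\langle u,Wu\rangle|\le C_W\langle u,K^pu\rangle$.*

*(ii) If $W$ has weight at most $4p-1$, then $|\langle u,Wu\rangle|\le C_WT^{-1}\langle u,(K^p+T^{4p})u\rangle$.*

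*The constant $C_W$ depends only on $W,d,m_0,\lambda_0,p$.*

*Proof.* Fix a normalized Gaussian $g\in\mathcal S$. For $q,k\in\mathbb R^2$, let $F_u(q,k)$ be the unitary Fourier transform of $s\mapsto u(s)g(q-s)$, evaluated at $k$. The Husimi measure $d\mu_u=|F_u|^2\,dq\,dk$ is positive and has mass $\|u\|^2$.

For multi-indices $\alpha,\beta\in\mathbb N_0^2$, Plancherel's theorem and the substitution $s'=q-s$ give

$$
\int q^\alpha k^\beta\,d\mu_u=\bigl\langle u\otimes g,\;(\phi+\phi')^\alpha(\pi-\pi')^\beta\,u\otimes g\bigr\rangle ,
$$

where the primed operators act on $g$. By the binomial formula, the right side is $\langle u,\phi^\alpha\pi^\beta u\rangle$ plus a linear combination of terms $\langle u,\phi^{\alpha'}\pi^{\beta'}u\rangle$ of lower weight. The coefficients do not depend on $u$. Solving this triangular system gives

$$
\langle u,\phi^\alpha\pi^\beta u\rangle=\int\bigl(q^\alpha k^\beta+\text{terms of lower weight}\bigr)\,d\mu_u .\tag{2}
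$$

Here the $q_j$ have weight 1, the $k_j$ have weight 2, and the integrand is a polynomial independent of $u$.

Let $\mathcal E=1+\frac12|k|^2+\frac{\lambda_0}{24}(q_1^4+q_2^4)$. A polynomial of weight at most $m$ is bounded in modulus by a constant times $\mathcal E^{m/4}$. So if $W$ has weight at most $m$, then (2) gives

$$
|\langle u,Wu\rangle|\le C_W\int\mathcal E^{m/4}\,d\mu_u .\tag{3}
$$

Also by (2), $\langle u,K^pu\rangle=\int(\mathcal E^p+r)\,d\mu_u$ for a fixed polynomial $r$ of weight at most $4p-1$. Since $|r|\le C\mathcal E^{p-1/4}\le\frac12\mathcal E^p+C$ and $K\ge1$,

$$
\int\mathcal E^p\,d\mu_u\le2\langle u,K^pu\rangle+C\|u\|^2\le C\langle u,K^pu\rangle .\tag{4}
$$

Now (3) and (4) give (i). For (ii), use in addition $T\mathcal E^{p-1/4}\le\mathcal E^p+T^{4p}$. ∎

For $L>0$ define

$$
P=\mathbf 1(K\le L^2),\qquad\widetilde V=PVP,\qquad J_x=P\,i[h_x^p,V]\,P .
$$

The projection $P$ commutes with $h_x$ and $h_y$, and its range is a finite-dimensional subspace of $\mathcal S$. So $\widetilde V$ and $J_x$ are bounded and self-adjoint.

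**Lemma 2.** *For all $L>0$ and $T\ge1$,*

$$\|\widetilde V\|\le\gamma L,\tag{5}$$

$$\|(V-\widetilde V)K^{-p/2}\|\le CL^{1-p},\tag{6}$$

$$\pm J_x\le CT^{-1}(K^p+T^{4p})P.\tag{7}$$

*Proof.* The bound (5) follows from (1).

For (6), write $V-\widetilde V=(1-P)V+PV(1-P)$. We have $\|(1-P)w\|\le L^{1-p}\|K^{(p-1)/2}w\|$ by the spectral theorem. Together with (1), this gives for $u\in\mathcal S$

$$
\|(V-\widetilde V)u\|\le L^{1-p}\Bigl(\langle u,VK^{p-1}Vu\rangle^{1/2}+\gamma\|K^{p/2}u\|\Bigr).
$$

The operator $VK^{p-1}V$ has weight at most $4p$. By Lemma 1(i), the bracket is therefore at most $C\|K^{p/2}u\|$. Since $\mathcal S$ contains an eigenbasis of $K$, it is a core for $K^{p/2}$, and (6) follows.

For (7), note that

$$i[h_x^p,V]=\phi_y\sum_{j=0}^{p-1}h_x^j\,\pi_x\,h_x^{p-1-j}$$

has weight at most $1+2+4(p-1)=4p-1$. Apply Lemma 1(ii) to vectors in the range of $P$. ∎

## 3. The cutoff dynamics

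Choose any numbers $L_b>0$ for $b\in E_\Lambda$. Let $P_b,\widetilde V_b,J_{x,b}$ be the operators of Section 2 with $L=L_b$, and put

$$
\widetilde H=H_0-\sum_b\widetilde V_b,\qquad\widetilde U_s=e^{-is\widetilde H}.
$$

To treat mixed states as vectors, we let all operators act by left multiplication on the Hilbert space of Hilbert–Schmidt operators on $\mathcal H_\Lambda$. This amounts to tensoring with an identity, which preserves (1) and (5)–(7). Fix $T\ge1$. For $\psi$ in this space define

$$
\|\psi\|_*^2=\max_x\|h_x^{p/2}\psi\|^2+T^{4p}\|\psi\|^2 .
$$

As $h_x$ and $h_y$ commute, $K_b^p\le2^{p-1}(h_x^p+h_y^p)$. Hence $\|K_b^{p/2}\psi\|\le C\|\psi\|_*$.

**Lemma 3.** *If $\|\psi\|_*<\infty$ and $|s|\le T$, then*

$$\|\widetilde U_s\psi\|_*\le C\|\psi\|_*,\tag{8}$$

$$\|(U_s-\widetilde U_s)\psi\|\le C|s|\,\|\psi\|_*\sum_bL_b^{1-p}.\tag{9}$$

*The constant does not depend on $T$ or on the $L_b$.*

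*Proof.* Put $\psi_s=\widetilde U_s\psi$. For $n\ge\max_bL_b^2$, the bounded operator $B_n=\min(h_x,n)^p$ commutes with $H_0$, and with $\widetilde V_b$ if $x\notin b$. If $x\in b$, then $B_nP_b=h_x^pP_b$. Thus $i[\widetilde H,B_n]=\sum_{b\ni x}J_{x,b}$, which is bounded and independent of $n$. Integrating the Heisenberg equation for $B_n$ and using monotone convergence gives

$$
\|h_x^{p/2}\psi_s\|^2=\|h_x^{p/2}\psi\|^2+\sum_{b\ni x}\int_0^s\langle\psi_r,J_{x,b}\psi_r\rangle\,dr .
$$

In particular, $\|\psi_s\|_*$ is finite and continuous in $s$. The sum has at most $2d$ terms, and $\|\psi_s\|=\|\psi\|$. So (7) yields

$$
\|\psi_s\|_*^2\le\|\psi\|_*^2+\frac CT\,\Bigl|\int_0^s\|\psi_r\|_*^2\,dr\Bigr| .
$$

Grönwall's inequality gives (8).

Since $p\ge2$, the vector $\psi$ lies in $\mathcal D(H_0)=\mathcal D(H)=\mathcal D(\widetilde H)$. Differentiating $r\mapsto U_{s-r}\widetilde U_r\psi$ gives

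$$
(U_s-\widetilde U_s)\psi=i\sum_b\int_0^sU_{s-r}(V_b-\widetilde V_b)\psi_r\,dr .
$$

By (6) and (8), the integrand has norm at most $CL_b^{1-p}\|\psi\|_*$. This proves (9). ∎

## 4. Proof of the theorem

Put $T=1+|t|$, $\Omega=X[R]\cap\Lambda$ and $\delta=|X|\,|t|\,T^{p-1}R^{d+1-p}$.

### Step 1: choice of the cutoff

Take

$$
L_b=\frac{\max\{R,\operatorname{dist}(b,X)\}}{48\,d\,\gamma\,T}.
$$

Each site lies in at most $2d$ bonds, and $p-1>d$. Therefore

$$
\sum_bL_b^{1-p}\le CT^{p-1}|X|\sum_{z\in\mathbb Z^d}\max\{R,|z|_1\}^{1-p}\le C|X|\,T^{p-1}R^{d+1-p}.
$$

So (9) becomes

$$
\|(U_{\pm t}-\widetilde U_{\pm t})\psi\|\le C\delta\,\|\psi\|_* .\tag{10}
$$

By (5), every bond that meets $\Omega$ satisfies $\|\widetilde V_b\|\le v:=R/(48dT)$.

### Step 2: the Lieb–Robinson iteration

For $G\subset E_\Lambda$ let

$$H_G=H_0-\sum_{b\in G}\widetilde V_b,\qquad A^G(s)=e^{isH_G}Ae^{-isH_G}.$$

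Let $F$ be the set of bonds contained in $\Omega$, and define $A_R(t)=A^F(t)$.

The sites outside $\Omega$ are decoupled in $H_F$, so $A^F(s)\in\mathcal A_\Omega$ for all $s$. Clearly $\|A_R(t)\|\le1$. The operator $A_R(t)$ depends on $\Lambda$ only through $\Omega$ and the degrees of the sites of $\Omega$. It is therefore the same for all $\Lambda\supseteq X[R+1]$.

We claim that

$$
\|\widetilde U_{-t}A\widetilde U_t-A_R(t)\|\le C\delta .\tag{11}
$$

Assume $t\ge0$. For $t<0$, reverse the signs of all Hamiltonians in the argument.

Put $c_b(s)=\|[\widetilde V_b,A^F(s)]\|$. This vanishes unless $b$ meets $\Omega$, so always $c_b\le2v$. Since $H_F-H_G$ is bounded, Duhamel's formula

$$
A^F(s)-A^G(s)=i\int_0^se^{i(s-r)H_G}\,[H_F-H_G,A^F(r)]\,e^{-i(s-r)H_G}\,dr
$$

holds in the strong sense. For $s\ge0$ it gives

$$
\|A^F(s)-A^G(s)\|\le\sum_{b'\in F\triangle G}\int_0^sc_{b'}(r)\,dr .\tag{12}
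$$

We use (12) twice. First let $b$ be disjoint from $X$, and let $G$ consist of the bonds of $F$ disjoint from $b$. Then $A^G(s)$ acts trivially on both sites of $b$, so it commutes with $\widetilde V_b$. Hence

$$
c_b(s)\le2v\sum_{b':\,b'\cap b\ne\emptyset}\int_0^sc_{b'}(r)\,dr .
$$

The sum has at most $4d$ terms, each with $\operatorname{dist}(b',X)\ge\operatorname{dist}(b,X)-1$. By induction on $n$,

$$
c_b(s)\le2v\,\frac{(8dvs)^n}{n!}\qquad\text{whenever }\operatorname{dist}(b,X)\ge n .
$$

For $n=R$ and $0\le s\le T$, the right side is at most $2v(R/6)^R/R!\le2v\,2^{-R}$.

Now take $G=E_\Lambda$ in (12). Only bonds with exactly one end in $\Omega$ contribute. They lie at distance $R$ from $X$, and there are at most $2d|X|(2R+1)^d$ of them. As $v\le R$, the left side of (11) is at most $C|X|\,|t|\,R^{d+1}2^{-R}\le C\delta$. This proves (11).

### Step 3: conclusion

Take $\psi=\sigma^{1/2}$. Then $\delta\|\psi\|_*=\Delta$ and $\|\psi\|\le\min\{1,\|\psi\|_*\}$. By (11), it suffices to prove (a) and (b) with $\widetilde U_{-t}A\widetilde U_t$ in place of $A_R(t)$.

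For (a), use $\operatorname{Tr}(\sigma B)=\langle\psi,B\psi\rangle$ and (10):

$$
\bigl|\langle U_t\psi,AU_t\psi\rangle-\langle\widetilde U_t\psi,A\widetilde U_t\psi\rangle\bigr|\le2\|(U_t-\widetilde U_t)\psi\|\le C\Delta .
$$

For (b), the hypothesis says that $\|h_x^{p/2}Ah_x^{-p/2}\|\le\kappa$ for all $x$. With (8), this gives

$$\|A\widetilde U_t\psi\|_*\le\kappa\|\widetilde U_t\psi\|_*\le C\kappa\|\psi\|_* .$$

Finally,

$$
(U_{-t}AU_t-\widetilde U_{-t}A\widetilde U_t)\psi=U_{-t}A\,(U_t-\widetilde U_t)\psi+(U_{-t}-\widetilde U_{-t})\,A\widetilde U_t\psi .
$$

By (10), the two terms have norm at most $C\Delta$ and $C\kappa\Delta$, respectively. ∎

## Appendix: eigenfunctions of the quartic oscillator

Write $h_x=-\frac12\partial_s^2+w(s)$, where $w$ is a positive polynomial tending to infinity as $|s|\to\infty$. Such an operator has compact resolvent [RS, Theorem XIII.67]. It therefore has an orthonormal basis of real eigenfunctions, with eigenvalues tending to infinity.

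Such an eigenfunction $f$ solves $f''=2(w-E)f$, so it is smooth. For large $|s|$,

$$(f^2)''=2(f')^2+4(w-E)f^2\ge f^2 .$$

There $f^2$ is convex and integrable, so it tends to zero. The maximum principle then gives $f^2=O(e^{-|s|})$.

By the equation, $f''$ also decays faster than any power. So does $f'$, because $f'(s)=f(s+1)-f(s)-\frac12f''(\xi)$ for some $\xi\in(s,s+1)$. Every higher derivative is a combination of $f$ and $f'$ with polynomial coefficients. Hence $f\in\mathcal S(\mathbb R)$.
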